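\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\e}{\mathbf e}
\newcommand{\tc}[2]{\theta\!\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Stable Schottky forms and Gaussian averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Key words: curve, theta series, moduli, Schottky problem.

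\medskip
\noindent Abstract: We give a short proof that a stable Siegel modular form
vanishing on all Jacobians is zero. We also show that the non-transversality
statement from which Codogni and Shepherd-Barron deduced this is false.

\section{Introduction}

We work over $\C$. Let $A_g=\HH_g/\Sp_{2g}(\Z)$ be the moduli space of
principally polarized abelian varieties of dimension $g$, and identify the
moduli space $M_g$ of curves with the locus of Jacobians in $A_g$. Write
$A_g^S$ for the Satake compactification and $M_g^S$ for the closure of $M_g$
in it. The boundary of $A_{g+1}^S$ is $A_g^S$, and modular forms are
restricted to it by Siegel's operator
$\Phi(F)(\tau)=\lim_{t\to\infty}F(\tau\oplus it)$.

A \emph{stable form} is a sequence $F=(F_g)$ of scalar-valued Siegel modular
forms on the spaces $A_g$, all of one weight, with $\Phi(F_{g+1})=F_g$. Our
main purpose is to prove the theorem in the title and abstract of the paper
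\cite{CSB} of Codogni and Shepherd-Barron.

\begin{theorem}\label{main}
If $F$ is a stable form and $F_g$ vanishes on $M_g$ for every $g$, then $F=0$.
\end{theorem}

This is Corollary 1.4 of \cite{CSB}. It is deduced there from two stronger
assertions, Theorems 1.1 and 1.3 of that paper, the first of which is
presented as its main result:
\begin{enumerate}
\item[(A)] the scheme $M_{g+m}^S\cap A_g^S$ contains the $m$th order
neighbourhood of $M_g^S$ in $A_g^S$;
\item[(B)] if a form has multiplicity at least $m\ge1$ along $M_{g+1}$, then
its image under $\Phi$ has multiplicity at least $m+1$ along $M_g$.
\end{enumerate}
We do not prove (A) or (B). They are trivial for $g\le3$, where
$M_g^S=A_g^S$, and they are false for all $g\ge4$ and $m\ge1$.

\begin{theorem}\label{counter}
For every $g\ge4$ and $m\ge1$ there is a modular form $F$ on $A_{g+m}$ that
vanishes on $M_{g+m}$ and such that $\Phi^m(F)$ has multiplicity exactly $1$
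along $M_g$.
\end{theorem}

So $M_{g+m}^S\cap A_g^S$ does not contain even the first order neighbourhood
of $M_g^S$, and the powers of the form given by the case $m=1$ contradict (B).

The faulty step is in the proof of \cite[Theorem 3.1]{CSB}. There a node is
smoothed by an equation $z_az_b=t$, and the last diagonal period is
$(\log t+c_1+\cdots)/2\pi i$. Two terms are separated by rescaling $z_a,z_b$
by $\lambda^{-1},\mu^{-1}$, on the grounds that $c_1$ is a single-valued
function of $(\lambda,\mu)\in(\C^*)^2$. But the rescaling only replaces $t$
by $\lambda\mu t$. So it adds $\log\lambda\mu$ to $c_1$, and it multiplies
both terms by $\lambda\mu$. Theorem \ref{main} therefore needs a different
proof.

The basic examples of stable forms are theta series. Let $S_g$ be the set of
positive semi-definite symmetric integral $g\times g$ matrices with even
diagonal, and put $\e(T)=\exp\pi i\tr(T\tau)$ for $T\in S_g$ and
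$\tau\in\HH_g$. If $L$ is a positive even unimodular lattice of rank $r$, and
$T(x)$ denotes the Gram matrix of $x=(x_1,\dots,x_g)\in L^g$, then the series
$$\theta_{L,g}=\sum_{x\in L^g}\e(T(x))$$
make up a stable form $\theta_L$ of weight $r/2$. Freitag \cite{Fr} proved that
\emph{every stable form of weight $r/2$ is a linear combination of the
$\theta_L$ with $L$ of rank $r$}. The first case of interest is
$\theta_{E_8^2}-\theta_{D_{16}^+}$. In genus $4$ this is a multiple of
Schottky's equation for $M_4$, by Igusa \cite{I1,I2}, while Grushevsky and
Salvati Manni \cite{GSM} proved that it is not zero on $M_5$.

We prove Theorem \ref{main} by recovering each Fourier coefficient of $F$ from
the values of $F$ on spheres with small handles. On such a curve the Taylor
coefficients of $\theta_L$ are, up to a factor independent of $L$, correlation
functions of the vertex algebra of $L$. Extra handles compute the moments of a
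Gaussian measure on a compact Lie algebra. By Weyl's integration formula the
generating function of these moments is a finite sum of Gaussians, one for
each $T$, with polynomial coefficients. The constant terms of the polynomials
are the Fourier coefficients of $F$.

Beyond Freitag's theorem, this uses only textbook facts, which we state where
they are needed. It involves no Satake compactification, no multiplicities or
symbolic powers, and no induction. It also bounds the genus, a question left
open in \cite{CSB}.

\begin{corollary}\label{bound}
Let $L,L'$ be non-isomorphic positive even unimodular lattices of rank $r$,
and suppose that $L$ has a basis of vectors $x$ with $(x,x)\le d$. Then
$\theta_L$ and $\theta_{L'}$ differ at the period matrix of some curve of
genus at most $r+2r^2(2d+1)^{r(r+1)/2}$.
\end{corollary}

The idea of reading a conformal field theory from its partition functions in
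all genera is due to Friedan and Shenker \cite{FS}. The work closest to ours
is that of Gaberdiel and Volpato \cite{GV}, who used degenerate handles to
extract traces of Casimir operators; our extra handles play the same role.
Carpi and Codogni \cite{CC} develop this point of view systematically, and for
general lattices they appeal to \cite{CSB}. The formula in Section 2 is known
\cite{T,TW}, and was anticipated in the physics literature. What we add is the
Gaussian average of Section 3.

Theorem \ref{counter} is proved in Section 4, which is independent of the rest
of the paper. It uses a Schottky--Jung relation of the kind studied by Farkas,
Grushevsky and Salvati Manni \cite{FGSM}.

\section{Schottky's degenerating families}

Let $L$ be a positive even lattice of rank $r$, and put $\fh=L\otimes\R$. The
vertex algebra of $L$ is the graded vector space
$$V=\bigoplus_{d\ge0}V_d=\bigoplus_{x\in L}V^x,\qquad
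V^x=\Sym\Bigl(\bigoplus_{k\ge1}\fh_\C(-k)\Bigr)e^x,$$
where $\fh_\C(-k)$ is a copy of $\fh\otimes\C$ in degree $k$ and $e^x$ has
degree $(x,x)/2$. Each $V_d$ is finite-dimensional. The space $V^x$ is spanned
by the coefficients of the series
$$E(\xi)=\exp\Bigl(\sum_{k\ge1}\xi_k(-k)/k\Bigr)e^{\xi_0},$$
where $\xi_0=x$ and $\xi_1,\xi_2,\dots$ are variables in $\fh_\C$.

A tensor $v=v_1\otimes\dots\otimes v_j$ has a \emph{correlation function}
$\langle v\rangle(w_1,\dots,w_j)$. This is linear in $v$, is rational in $w$
with poles only where two points meet, and is unchanged when the $v_a$ and the
$w_a$ are permuted simultaneously. To write it down, define a symmetric matrix
$G$, indexed by pairs $(a,k)$ with $k\ge0$, by $G_{ak,al}=0$ and
$$\log\Bigl(1+\frac{y-y'}{w_a-w_b}\Bigr)=\sum_{k,l\ge0}G_{ak,bl}\,y^ky'^{\,l}
\qquad(a\ne b).$$
Fix a bimultiplicative map $\varepsilon:L\times L\to\{\pm1\}$ with
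$\varepsilon(x,x)=(-1)^{(x,x)/2}$. We need the following standard facts
\cite{FLM,FHL,K}.

\begin{enumerate}
\item[(V1)] If the vectors $x_a=\xi_{a0}$ have sum zero, then
$$\Bigl\langle\bigotimes_aE(\xi_a)\Bigr\rangle=
\prod_{a<b}\varepsilon(x_a,x_b)(w_a-w_b)^{(x_a,x_b)}\cdot
\exp\Bigl(\tfrac12\sum G_{ak,bl}(\xi_{ak},\xi_{bl})\Bigr).$$
\item[(V2)] The invariant bilinear form of $V$ pairs $V^x$ with $V^{-x}$, by
$$\bigl(E(\xi)\mid E(\eta)\bigr)=\exp\Bigl(-\sum_{k\ge1}(\xi_k,\eta_k)/k\Bigr).$$
\item[(V3)] The space $V_1$ is the complexification of the Lie algebra $\fk$
of a compact connected group $K$. This group acts on $V$ and preserves the
degree, the bilinear form and the correlation functions. The form is positive
definite on $\fk$. The vectors $ih(-1)$, for $h\in\fh$, make up a Cartan
subalgebra, whose roots are the vectors of norm $2$ in $L$, and $ih(-1)$ acts
on $V^x$ as the scalar $i(h,x)$.
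\item[(V4)] If $u\in\fk$, and $u^{(a)}$ denotes its action on the factor of a
tensor $v$ placed at $w_a$, then
$\Res_{z=w_a}\langle u\otimes v\rangle(z,w)=\langle u^{(a)}v\rangle(w)$.
\end{enumerate}

Let $\Omega_d=\sum v\otimes v^*$, summed over a pair of dual bases of $V_d$.
For $n=(n_1,\dots,n_g)$ put
$\Omega_n=\Omega_{n_1}\otimes\dots\otimes\Omega_{n_g}$. This tensor is
$K$-invariant. It is a finite sum $\sum_{x\in L^g}\Omega_n^x$ with
$\Omega_n^x\in\bigotimes_p(V^{x_p}\otimes V^{-x_p})$. We place its factors at
points $w=(w_1,w_{-1},\dots,w_g,w_{-g})$.

Now suppose that the distances between the $w_a$ exceed $4$, so that
$|G_{ak,bl}|\le1$ by Cauchy's estimate. Take small non-zero numbers
$\rho_p=\rho_{-p}$, for $1\le p\le g$. Delete the discs $|z-w_a|\le|\rho_a|$
from $\mathbb P^1$, and glue the annuli $|\rho_a|<|z-w_a|<1$ in pairs by
$$(z-w_p)(z'-w_{-p})=\rho_p.$$
The result is a smooth curve of genus $g$. Let $\tau$ be its period matrix,
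where the $p$th $A$-cycle encircles $w_p$ and the $p$th $B$-cycle runs from
the annulus at $w_{-p}$ to the annulus at $w_p$.

\begin{proposition}[cf.\ \cite{T,TW}]\label{sew}
For $T\in S_g$, the function $\e(T)$ is $\prod_p\rho_p^{T_{pp}/2}$ times a
function that is holomorphic and non-zero at $\rho=0$. There is a series
$\Delta\in\C[[\rho_1,\dots,\rho_g]]$ with constant term $1$, depending only on
$w$ and $r$, such that
$$\sum_n\langle\Omega_n^x\rangle(w)\,\rho^n=\Delta\cdot\e(T(x))
\qquad\text{for all }x\in L^g.$$
\end{proposition}

\begin{proof}
Let $U$ be the symmetric matrix whose only non-zero entries are
$U_{ak,(-a)k}=-k\rho_a^k$, for $k\ge1$. When $\sum_{a,k}k|\rho_a|^k<1$ the series
$$\widehat G=G+GUG+GUGUG+\cdots$$
converges to a matrix with bounded entries, holomorphic in $\rho$. Let $c^q$
be the vector with entries $\pm1$ at $(\pm q,0)$ and $0$ elsewhere, and put
$\nu_{pq}={}^tc^p\widehat Gc^q$ and
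$$\kappa_{pp}=\frac{-\rho_p}{(w_p-w_{-p})^2},\qquad
\kappa_{pq}=\frac{(w_p-w_q)(w_{-p}-w_{-q})}{(w_p-w_{-q})(w_{-p}-w_q)}
\quad(p\ne q).$$

We first compute the periods. Fix $q$ and put $c=c^q+U\widehat Gc^q$. Then
$Gc=\widehat Gc^q$, so $c_{ak}=-k\rho_a^k(Gc)_{(-a)k}$ for $k\ge1$. The series
$$\phi(z)=\log\frac{z-w_q}{z-w_{-q}}
-\sum_b\sum_{l\ge1}\frac{c_{bl}}{l\,(z-w_b)^l}$$
converges outside the deleted discs. By the definition of $G$, its expansion
on the annulus at $w_a$ is
\begin{align*}
\phi(w_a+y)={}&c_{a0}\log y+\sum_{b\ne a}c_{b0}\log(w_a-w_b)+(Gc)_{a0}\\
&+\sum_{k\ge1}\bigl((Gc)_{ak}\,y^k+(Gc)_{(-a)k}(\rho_a/y)^k\bigr).
\end{align*}
So $\phi(w_p+y)-\phi(w_{-p}+\rho_p/y)$ is the constant
$\log\kappa_{pq}+\nu_{pq}$, modulo $2\pi i$. Therefore $d\phi/2\pi i$ descends
to the curve, where it is the $q$th normalized holomorphic differential, and
\begin{equation}\label{periods}
\exp2\pi i\tau_{pq}=\kappa_{pq}\exp\nu_{pq}.
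\end{equation}
This proves the first assertion.

Next, put $T=T(x)$ and $\xi_{(\pm p)0}=\pm x_p$. By (V2), the series
$\sum_n\Omega_n^x\rho^n$ is obtained from $\bigotimes_aE(\xi_a)$ by applying
$$\prod_p\rho_p^{T_{pp}/2}\cdot\exp\Bigl(\tfrac12\sum U_{ak,bl}
(\partial_{\xi_{ak}},\partial_{\xi_{bl}})\Bigr)$$
and then setting $\xi_{ak}=0$ for $k\ge1$. Do this to (V1), using in each of
the $r$ orthonormal co-ordinates of $\fh$ the Gaussian identity
$$\exp(\tfrac12{}^t\partial U\partial)\exp(\tfrac12{}^t\xi G\xi)
=\det(1-UG)^{-1/2}\exp(\tfrac12{}^t\xi\widehat G\xi).$$
(To any given order in $\rho$, only finitely many variables are involved.)
With $\Delta=\det(1-UG)^{-r/2}$, the result is
$$\Delta\prod_p\kappa_{pp}^{T_{pp}/2}\prod_{p<q}\kappa_{pq}^{T_{pq}}\cdot
\exp\Bigl(\tfrac12\sum_{p,q}\nu_{pq}T_{pq}\Bigr).$$
By \eqref{periods} this is $\Delta\cdot\e(T)$.
\end{proof}

From now on a subscript on a correlation function indicates the lattice.

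\begin{corollary}\label{corr}
If a combination $\sum c_L\theta_{L,g}$ of theta series of rank $r$ vanishes
on $M_g$, then the rational function $\sum c_L\langle\Omega_n\rangle_L$ is
zero for every $n=(n_1,\dots,n_g)$.
\end{corollary}

\begin{proof}
Fix $w$ as above. By \eqref{periods} and the inequality
$2|T_{pq}|\le T_{pp}+T_{qq}$, there is a constant $C$ with
$|\e(T)|\le\prod_p(C|\rho_p|)^{T_{pp}/2}$ for all $T\in S_g$. So the theta
series converge uniformly near $\rho=0$ and can be expanded term by term. Then
$\sum c_L\langle\Omega_n\rangle_L(w)$ is the coefficient of $\rho^n$ in
$\Delta\sum c_L\theta_{L,g}(\tau)=0$. This holds for an open set of $w$.
\end{proof}

\section{The recovery of Fourier coefficients}

We now average over $\fk$.

\begin{theorem}[= Theorem \ref{main}]
If $F$ is a stable form and $F_g$ vanishes on $M_g$ for every $g$, then $F=0$.
\end{theorem}

\begin{proof}
By Freitag's theorem $F=\sum c_L\theta_L$, a finite sum over lattices of one
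rank $r$. Its Fourier coefficients are
$$a(T)=\sum_Lc_L\,\#\{x\in L^g:T(x)=T\}\qquad(T\in S_g).$$
Fix $g$ and $T^0\in S_g$. We shall show that $a(T^0)=0$.

Put $n_p=T^0_{pp}/2$, and let $\Sigma$ be the finite set of $T\in S_g$ with
$T_{pp}\le2n_p$ for all $p$. Fix $w$ as in Proposition \ref{sew}, and let
$\gamma_T$ be the coefficient of $\rho^n$ in $\Delta\cdot\e(T)$. The
proposition gives
\begin{equation}\label{gamma}
\langle\Omega_n^x\rangle_L(w)=\gamma_{T(x)},\qquad
\gamma_T=0\ \text{ for }T\notin\Sigma,\qquad\gamma_{T^0}\ne0.
\end{equation}
Choose $s\in\R^g$ such that the numbers $T[s]={}^tsTs$, for $T\in\Sigma$, are
distinct. For $u\in\fk$ put $D(u)=\sum_{p=1}^gs_pu^{(p)}$, an operator on the
finite-dimensional space $\bigotimes_p(V_{n_p}\otimes V_{n_p})$. Let $\E$
denote the mean over $u$ for the standard Gaussian measure on the Euclidean
space $\fk$, and define
$$f_L(t)=\E\,\bigl\langle e^{tD(u)}\Omega_n\bigr\rangle_L(w),\qquad
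f=\sum_Lc_Lf_L.$$
These are even entire functions of $t$. We compute $f$ in two ways.

\smallskip
\emph{By adding handles.} Put
$\mathcal R_j=\sum_ps_p\Res_{z_j=w_p}$. Applying (V4) $2N$ times gives
$$f_L^{(2N)}(0)=\E\,\langle D(u)^{2N}\Omega_n\rangle_L(w)
=\mathcal R_1\cdots\mathcal R_{2N}\,
\bigl\langle\E(u^{\otimes2N})\otimes\Omega_n\bigr\rangle_L(z_1,\dots,z_{2N},w).$$
The covariance $\E(u\otimes u)$ is $\Omega_1$. So, by Wick's formula for
Gaussian moments, $\E(u^{\otimes2N})$ is the sum, over the partitions of the
$2N$ factors into pairs, of the tensors that have $\Omega_1$ in each pair.
The last correlation function is therefore a sum of copies of
$\langle\Omega_{(1,\dots,1,n_1,\dots,n_g)}\rangle_L$, with $N$ entries $1$ and
with the $z_j$ permuted. Neither the permutations nor the $\mathcal R_j$
depend on $L$. So Corollary \ref{corr} shows that
\begin{equation}\label{moments}
\text{if $F_{g+N}$ vanishes on $M_{g+N}$, then }f^{(2N)}(0)=0.
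\end{equation}
By hypothesis this applies to every $N\ge0$, and so $f=0$.

\smallskip
\emph{By restricting to the Cartan subalgebra.} Weyl's integration formula
\cite[\S3.14]{DK} says that, for a $K$-invariant integrable function $\psi$ on
$\fk$,
$$\E\,\psi(u)=\int_\fh\psi(ih(-1))\,W_L(h)\,e^{-(h,h)/2}\,dh,$$
where the polynomial $W_L$ is a constant times the product of $(\alpha,h)^2$
over the positive roots $\alpha$. The Fourier transform of this measure has
the form
$$\int_\fh e^{i(h,y)}\,W_L(h)\,e^{-(h,h)/2}\,dh=H_L(y)\,e^{-(y,y)/2},$$
where $H_L$ is an even polynomial of the same degree as $W_L$. Taking
$\psi=1$ shows that $H_L(0)=1$.

The function $\psi(u)=\langle e^{tD(u)}\Omega_n\rangle_L(w)$ is
$K$-invariant, because $\Omega_n$ and the correlation function are. By (V3)
and \eqref{gamma},
$$\psi(ih(-1))=\sum_{x\in L^g}\gamma_{T(x)}\,e^{it(h,\,s\cdot x)},
\qquad\text{where }s\cdot x=\sum_ps_px_p.$$
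This sum is finite, and $(s\cdot x,s\cdot x)=T(x)[s]$. Therefore
\begin{equation}\label{gauss}
f(t)=\sum_{T\in\Sigma}\gamma_T\,Q_T(t)\,e^{-T[s]t^2/2},\qquad
Q_T(t)=\sum_Lc_L\sum_{x\in L^g,\ T(x)=T}H_L(t\,s\cdot x).
\end{equation}
Each $Q_T$ is a polynomial, and $Q_T(0)=a(T)$.

\smallskip
Gaussians with distinct exponents are linearly independent over $\C[t]$, as
one sees by letting $t\to\infty$. Since $f=0$ and $\gamma_{T^0}\ne0$, we get
$Q_{T^0}=0$, and so $a(T^0)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
Take $F=\theta_L-\theta_{L'}$ and $g=r$, and let $T^0$ be the Gram matrix of
the given basis. Since $T^0$ is unimodular, $L'$ does not represent it. So
$a(T^0)\ne0$, and $f\ne0$ by \eqref{gauss}. A simply laced root system of rank
at most $r$ has fewer than $2r^2$ positive roots, so each $Q_T$ has degree
less than $2r^2$ in $t^2$. As a function of $t^2$, then, $f$ satisfies a
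linear differential equation with constant coefficients of order
$2r^2|\Sigma|$. Hence $f^{(2N)}(0)\ne0$ for some $N<2r^2|\Sigma|$. Now use
\eqref{moments} and the bound $|\Sigma|\le(2d+1)^{r(r+1)/2}$.
\end{proof}

\section{Transversality in genus four}

Fix $m\ge1$. The idea behind Theorem \ref{counter} is that Schottky's
relation, written with square roots, extends to a relation in genus $4+m$
which is holomorphic near a general point of $M_4\subset A_{4+m}^S$.

We write theta characteristics with entries $0$ and $1$, and
$\langle\ ,\ \rangle$ for their symplectic pairing. We use three classical
results.

\smallskip
\emph{Riemann's formula} \cite[II.6]{M}. For a matrix in $\HH_g$ and
$u,v\in\C^g$, the products
$p_\epsilon=\theta[\epsilon](0)\,\theta[\epsilon](u)\,\theta[\epsilon](v)\,
\theta[\epsilon](u+v)$ satisfy
$p_\epsilon=2^{-g}\sum_{\epsilon'}(-1)^{\langle\epsilon,\epsilon'\rangle}p_{\epsilon'}$.

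\smallskip
\emph{The Schottky--Jung proportionalities} (\cite{FR}; see also
\cite[\S3]{FGSM}). If $Z\in\HH_g$ is a period matrix of a smooth curve of
genus $g\ge2$, then there are $\Pi\in\HH_{g-1}$ and $c\ne0$ such that
$$\tc{a}{b}(\Pi)^2=c\;\tc{0&a}{0&b}(Z)\;\tc{0&a}{1&b}(Z)
\qquad\text{for all }a,b\in\{0,1\}^{g-1}.$$

\smallskip
\emph{Igusa's theorem} \cite{I2}. For $\tau\in\HH_4$ and
$\delta=\delta_1\delta_2\in\{00,01,10\}$ put
$R_\delta=\prod_{\beta\in\{0,1\}^3}\tc{0&\delta_1}{\beta&\delta_2}(\tau)$. Then
Schottky's form
$$J=R_{00}^2+R_{01}^2+R_{10}^2-2R_{00}R_{01}-2R_{00}R_{10}-2R_{01}R_{10}$$
vanishes with multiplicity exactly $1$ along $M_4$.

\smallskip
For $\delta\in\{00,01,10,11\}$ and $a,b\in\{0,1\}^m$, define functions of
$\Pi\in\HH_{3+m}$ and of $Z\in\HH_{4+m}$ by
$$P(\delta,a,b)=\prod_{\beta\in\{0,1\}^2}\tc{0&\delta_1&a}{\beta&\delta_2&b}(\Pi),
\qquad
R(\delta,a,b)=\prod_{\beta\in\{0,1\}^3}\tc{0&\delta_1&a}{\beta&\delta_2&b}(Z).$$
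When $Z$ and $\Pi$ are related by the Schottky--Jung proportionalities,
\begin{equation}\label{SJ}
P(\delta,a,b)^2=c^4R(\delta,a,b).
\end{equation}

\begin{lemma}\label{riemann}
The following hold identically on $\HH_{3+m}$.
\begin{enumerate}
\item $P(\delta,0,b)-P(\delta,0,0)$ is a linear combination, with constant
coefficients, of the $P(\delta',a',b')$ with $a'\ne0$.
\item $\sum_b\bigl(P(00,0,b)-P(01,0,b)-P(10,0,b)\bigr)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Riemann's formula take $u,v$ to be half the first two basis vectors of
$\Z^{3+m}$. If the top row of $\epsilon$ does not begin with two zeros, then
$p_\epsilon$ has an odd theta constant as a factor, and vanishes. The
remaining $p_\epsilon$ are the $P(\delta,a,b)$, each taken four times. So
$$P(\delta,0,b)=2^{-1-m}\sum_{\delta',a',b'}
(-1)^{\langle\delta,\delta'\rangle+a'\cdot b}P(\delta',a',b').$$
The terms with $a'=0$ do not depend on $b$, which gives (1). For (2), take
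$\delta=11$ and sum over $b$, noting that $P(11,0,b)=0$.
\end{proof}

\begin{theorem}[= Theorem \ref{counter}]
For every $g\ge4$ and $m\ge1$ there is a modular form $F$ on $A_{g+m}$ that
vanishes on $M_{g+m}$ and such that $\Phi^m(F)$ has multiplicity exactly $1$
along $M_g$.
\end{theorem}

\begin{proof}
Suppose first that $g=4$. Let $\tau_0$ be a period matrix of a general curve
of genus $4$. Then its stabilizer in $\Sp_8(\Z)$ is $\pm1$, no $R_\delta$
vanishes at $\tau_0$, and $dJ(\tau_0)\ne0$. Near $\tau_0$ choose square roots
$\mu_\delta$ of $R_\delta/R_{00}$, with $\mu_{00}=1$. Then
$$J=R_{00}^2\prod(1\pm\mu_{01}\pm\mu_{10}).$$
So exactly one of the four factors vanishes at $\tau_0$, and its differential
there is not zero. Choose the roots so that this factor is
$\ell=1-\mu_{01}-\mu_{10}$.

\smallskip
\emph{A local equation.} Let $X$ be the Satake compactification of the
quotient of $\HH_{4+m}$ by the principal congruence subgroup $\Gamma(8)$. Then
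$A_{4+m}^S$ is the quotient of $X$ by the finite group
$\Sp_{8+2m}(\Z)/\Gamma(8)$. Let $Y\subset X$ be the inverse image of
$M_{4+m}^S$. Since the quotient map is open, period matrices of smooth curves
give a dense subset of $Y$. Define $\iota:\HH_4\to X$ by
$\iota(\tau)=\lim_{t\to\infty}\tau\oplus it1_m$, and put $y=\iota(\tau_0)$.

The $R(\delta,a,b)$ are modular forms of weight $4$ for $\Gamma(8)$. At
$\iota(\tau)$ they vanish if $a\ne0$, while $R(\delta,0,b)$ takes the value
$R_\delta(\tau)$ for $\delta\ne11$. So, for $\delta\ne11$, the function
$R(\delta,0,b)/R(00,0,0)$ has a holomorphic square root $\sigma(\delta,b)$
near $y$ with $\sigma(\delta,b)\circ\iota=\mu_\delta$. Put
$$S=\sum_b\bigl(\sigma(00,b)-\sigma(01,b)-\sigma(10,b)\bigr),
\qquad\text{so that }S\circ\iota=2^m\ell.$$

We claim that $S$ vanishes on $Y$ near $y$. If not, there is a sequence of
period matrices of smooth curves, tending to $y$ in $X$, at which $S\ne0$.
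Choose $\Pi$ for each of them, and consider the ratios
$$\widetilde P(\delta,a,b)=P(\delta,a,b)/P(00,0,0).$$
By \eqref{SJ}, these tend to $0$ if $a\ne0$, and
$\widetilde P(\delta,0,b)=\pm\sigma(\delta,b)$ for $\delta\ne11$. Pass to a
subsequence along which these signs are constant. Since
$\sigma(\delta,b)\to\mu_\delta(\tau_0)\ne0$, Lemma \ref{riemann}(1) shows that
the signs do not depend on $b$. In particular they are $+$ for $\delta=00$.
The limit of Lemma \ref{riemann}(2) then says that the factor
$1\mp\mu_{01}\mp\mu_{10}$ determined by the other two signs vanishes at
$\tau_0$. This factor must be $\ell$, so all the signs are $+$. But now Lemma
\ref{riemann}(2) says that $S=0$ along the subsequence. This contradiction
proves the claim.

\smallskip
\emph{Descent to a modular form.} Recall that $X$ is the quotient by
$\Gamma(8)$ of the disjoint union of $\HH_{4+m}$ and its rational boundary
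components \cite{BB}. So an element of the stabilizer of $y$ lifts to an
integral symplectic matrix that fixes $\tau_0$ in the boundary component
$\HH_4$. This matrix preserves that component and acts on it through
$\Sp_8(\Z)$, hence trivially, by the choice of $\tau_0$. Averaging $S$ over
the stabilizer of $y$ therefore leaves $S\circ\iota$ unchanged. The average is
a germ of a holomorphic function on $A_{4+m}^S$ that vanishes on $M_{4+m}^S$
and restricts to $2^m\ell$ on $A_4$.

The analytic ideal of an algebraic subvariety is generated by its algebraic
ideal \cite[no.~6]{S}. So this germ is a combination, with holomorphic
coefficients, of ratios $F/F'$ of modular forms, where $F$ vanishes on
$M_{4+m}$ and $\Phi^m(F')(\tau_0)\ne0$. Each $\Phi^m(F)$ vanishes on $M_4$.
Since $d\ell(\tau_0)\ne0$, one of them has non-zero differential at $\tau_0$.
This settles the case $g=4$.

\smallskip
\emph{Higher genus.} For $g>4$, what we have proved gives a form $F$ vanishing
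on $M_{g+m}$ with $d\Phi^{g+m-4}(F)(\tau_0)\ne0$. Products of Jacobians are
limits of Jacobians \cite{H}, so $\Phi^m(F)$ vanishes on $M_g$. If its first
derivatives did too, then they would vanish at $\tau_0\oplus it1_{g-4}$ for
all $t>0$. The limit defining $\Phi$ is locally uniform, so letting
$t\to\infty$ would give $d\Phi^{g+m-4}(F)(\tau_0)=0$, a contradiction.
\end{proof}

\begin{remark}
Thus $M_{4+m}^S\cap A_4^S$ is reduced at the general point of $M_4$, for every
$m$. This does not conflict with Theorem \ref{main}, because the weight of $F$
is allowed to grow with $m$.
\end{remark}

\end{document}
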